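\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[scale=0.8]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\LC}{\mathrm{LC}_n}
\newcommand{\Ce}{\widetilde C^{e}_q}
\newcommand{\Cs}{\widetilde C^{s}_q}
\newcommand{\Vq}{\widetilde V_q}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathbf n}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\sgn}{sgn}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{The functional dual Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $q>0$, we characterize the Euclidean dual curvature measures of log-concave functions whose support contains the origin in its interior. For $q>1$ the condition on the origin is not needed. We also prescribe the Euclidean and spherical measures jointly, for all nondegenerate centered data and, if $q\ne n$, for data with small barycenter. Some restriction on the barycenter is shown to be necessary. The underlying variational formula is extended to arbitrary log-concave perturbations.
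\end{abstract}

\maketitle

\section{Introduction}

Differentiating a geometric invariant of convex bodies produces a measure, and a Minkowski problem asks which measures arise in this way. Volume leads to the surface area measure and to Minkowski's theorem. In the dual Brunn-Minkowski theory, the dual quermassintegrals lead to the dual curvature measures of Huang-Lutwak-Yang-Zhang \cite{HLYZ} and their $L_p$ versions \cite{LYZ}.

Both constructions extend to functions. Let $\LC$ be the set of upper semi-continuous log-concave functions $f=e^{-\phi}$ on $\rn$ with $0<\int f<\infty$. Let $K_f$ be the closure of $\{f>0\}$ and $\nn_{K_f}$ its Gauss map. For $q>0$, Huang-Liu-Xi-Zhao \cite{HLXZ} considered the moment
\[
\Vq(f)=\int_\rn |x|^{q-n}f(x)\,dx
\]
and introduced the \emph{Euclidean} and \emph{spherical dual curvature measures} of $f$. These are the push-forwards
\[
\Ce(f;\cdot)=(\nabla\phi)_\#\big(|x|^{q-n}f\,dx\big),\qquad
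\Cs(f;\cdot)=(\nn_{K_f})_\#\big(|x|^{q-n}f\,\HH^{n-1}|_{\partial K_f}\big),
\]
on $\rn$ and $\sn$ respectively. They appear when $\Vq$ is differentiated along the sup-convolution $(f\oplus t\cdot g)(x)=\sup_y f(x-ty)g(y)^t$.

For $q=n$, this derivative was computed by Colesanti-Fragal\`a \cite{CF} under regularity assumptions and by Rotem \cite{R1,R2} in general. For other $q$, the formula in \cite{HLXZ} requires $f$ to attain its maximum at the origin $o$ and to be sufficiently flat there; see also \cite{FYZZ}. Ulivelli \cite{U} replaced these conditions by $f(o)>0$, and B\"or\"oczky-Hu-Liu \cite{BHL} obtained a formula for centro-sectional functionals. For $q\neq n$, all these results assume that $g$ has compact support and that $g(o)>0$. Our first theorem has no hypothesis at all when $q>1$ and $n\ge2$.

\begin{theorem}\label{thm var}
Let $q>0$ and $f\in\LC$, and let $g=e^{-\psi}\not\equiv0$ be upper semi-continuous and log-concave. Suppose that $q>1$, or $o\notin\partial K_f$, or $g(o)>0$. If $n=1$, suppose that $o\notin\partial K_f$. Then
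\begin{equation}\label{eq var}
\lim_{t\to0^+}\frac{\Vq(f\oplus t\cdot g)-\Vq(f)}t=\int_\rn\psi^*(y)\,d\Ce(f;y)+\int_\sn h_{K_g}(v)\,d\Cs(f;v)\in(-\infty,\infty].
\end{equation}
\end{theorem}

Here $\psi^*$ is the Legendre-Fenchel conjugate of $\psi$ and $h_{K_g}$ is the support function of $K_g$. If all three alternatives fail, the right side can be $\infty-\infty$. This happens for the characteristic functions of a polytope with a vertex at $o$ and of a suitable point.

Our main concern is the following question, posed in \cite{HLXZ}.

\medskip
\noindent\textbf{The functional dual Minkowski problem.} Given $q>0$, which finite Borel measures on $\rn$ are of the form $\Ce(f;\cdot)$ with $f\in\LC$?
\medskip

In its joint form, the problem prescribes a pair of finite Borel measures $\mu$ on $\rn$ and $\nu$ on $\sn$ and asks for $f\in\LC$ with
\begin{equation}\label{eq MP}
\Ce(f;\cdot)=\mu,\qquad \Cs(f;\cdot)=\nu.
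\end{equation}
For $q=n$, the joint problem was solved by Cordero-Erausquin and Klartag \cite{CK} when $\nu=0$ and by Falah-Rotem \cite{FR} in general. B\"or\"oczky-Cai \cite{BC} solved its analogue for chord measures. These problems are invariant under translations of $f$. For $q\ne n$ the invariance is lost, and the existence results known to us require even data. In \cite{HLXZ}, the measure $\mu$ alone is prescribed, provided that it is even, has finite first moment and does not lie in a proper subspace. Fang-Ye-Zhang-Zhao \cite{FYZZ} extended this to other even weights. The strongest result is in \cite{BHL}, where \eqref{eq MP} is solved for even pairs and $q=1,\dots,n-1$; the authors report that their method covers all $q>0$.

We remove the symmetry assumption.

\begin{theorem}\label{thm euc}
Let $q>0$ and let $\mu$ be a non-zero finite Borel measure on $\rn$. The following are equivalent:
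\begin{enumerate}
\item[(a)] $\int_\rn|y|\,d\mu(y)<\infty$;
\item[(b)] $\mu=\Ce(f;\cdot)$ for some $f\in\LC$ with $o\in\Int K_f$.
\end{enumerate}
If $q>1$, they are also equivalent to
\begin{enumerate}
\item[(c)] $\mu=\Ce(f;\cdot)$ for some $f\in\LC$.
\end{enumerate}
If $q\le1$ and $q\ne n$, then {\rm(c)} does not imply {\rm(a)}.
\end{theorem}

For $q=n$, the sufficiency of (a) was observed by Santambrogio \cite{S}. We deduce Theorem \ref{thm euc} from a result on the joint problem. Regard $\mu+\nu$ as a measure on $\rn$ and set
\[
M=\int|y|\,d(\mu+\nu),\qquad m=\min_{u\in\sn}\int|\langle y,u\rangle|\,d(\mu+\nu),\qquad b=\int y\,d(\mu+\nu).
\]
We call $(\mu,\nu)$ \emph{admissible} if $\mu\ne0$, $M<\infty$ and $m>0$. The last condition says that $\mu+\nu$ is not concentrated in a proper subspace.

\begin{theorem}\label{thm pair}
For each $q>0$ there is $c=c(n,q)\ge0$, with $c>0$ if $q\ne n$, such that the following holds for every admissible pair $(\mu,\nu)$.
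\begin{enumerate}
\item[(i)] If $|b|\le c\,m^2/M$, and in particular if $b=o$, then \eqref{eq MP} has a solution $f\in\LC$ with $o\in\Int K_f$.
\item[(ii)] If $q>1$ and $|b|\le c\,m$, then \eqref{eq MP} has a solution $f\in\LC$.
\end{enumerate}
\end{theorem}

The case $b=o$ extends the existence theorems of \cite{CK} and \cite{FR} from $q=n$ to all $q>0$. If $\mu=\delta_o$, a solution is a multiple of the characteristic function of a convex body. For $q\ne1$, part (i) and a dilation therefore give a convex body with $o$ in its interior whose $(1,q)$-dual curvature measure is $\nu$.

One might hope that for $q\ne n$ it suffices that $\mu+\nu$ is not concentrated in a closed half-space bounded by a hyperplane through $o$. This is false for every $q$.

\begin{theorem}\label{thm nec}
Let $q>0$. If $f\in\LC$ solves \eqref{eq MP}, and $q>1$ or $o\in\Int K_f$, then $(\mu,\nu)$ is admissible. Moreover,
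\begin{equation}\label{eq nec}
|b|\le\frac{|q-n|}{q-1}\,M\quad\text{if }q>1,\qquad\qquad |b|\le\max\{1,q-n\}\,m\quad\text{if }q>n.
\end{equation}
For every $q>0$ and $n\ge2$, there is an admissible pair $(\mu,0)$, with $o$ in the interior of the convex hull of the support of $\mu$, for which \eqref{eq MP} has no solution in $\LC$.
\end{theorem}

Thus a centered pair is realized by a function with $o\in\Int K_f$ if and only if it is admissible. For $q>n$, the sufficient condition in Theorem \ref{thm pair}(ii) is also necessary, up to the value of the constant. We do not determine the exact range of non-centered pairs, nor the measures satisfying (c) when $q\le1$, and we do not discuss uniqueness.

Minimization, the method of \cite{HLXZ,FR,BHL}, meets an obstacle here: the natural functional is unbounded below along translations whenever $b\ne o$, and for $q>n$ even when $b=o$. We treat the shape and the position of $f$ as separate unknowns and use the Brouwer degree. Topological arguments have a long history in Minkowski problems; see \cite{Mo} for a recent one concerning the discrete dual Minkowski problem. From \cite{U,FR} we borrow the description of the two measures as one weighted surface area measure of the epigraph, and from \cite{HLYZ} the idea of differentiating radial functions.

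Section 2 collects notation and known facts, and Section 3 treats weighted integrals over the boundary of an epigraph. Theorem \ref{thm var} is proved in Section 4. The other theorems are proved in Section 5, which is independent of Section 4.

\section{Preliminaries}

We write $B(x,r)$ for a closed ball and $B(r)=B(o,r)$. The positive constants $c,C$ may change from line to line. Throughout,
\[
s=q-n>-n,\qquad w_\ep(x)=(|x|^2+\ep^2)^{s/2}\quad(0\le\ep\le1),\qquad w=w_0.
\]

\subsection{Convex sets}
We refer to \cite{Sch}. Let $E\ne\R^{n+1}$ be a closed convex subset of $\R^{n+1}$ with interior points. At $\HH^n$-almost every $X\in\partial E$ there is a unique outer unit normal $N(X)$, and we call such points regular. For $p\in\Int E$ and $\lambda>0$, put
\[
X_\lambda=p+\lambda(X-p),\qquad\kappa_p(X)=\langle X-p,N(X)\rangle\ge\operatorname{dist}(p,\partial E).
\]
The map $(X,\lambda)\mapsto X_\lambda$ parametrizes the complement of $p$ and of the rays from $p$ that lie in $E$. Its Jacobian is $\lambda^n\kappa_p(X)$. We refer to it as \emph{polar coordinates with pole $p$}.

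By the monotonicity of surface area, every convex body $Q$ satisfies
\begin{equation}\label{eq area}
\HH^n(\partial E\cap Q)\le\HH^n(\partial Q).
\end{equation}
Suppose $E_l\to E$ in the Hausdorff metric after intersection with any large ball. The weak continuity of support measures \cite[Section 4.2]{Sch} then gives
\begin{equation}\label{eq weak}
\int_{\partial E_l}\Phi(X,N(X))\,d\HH^n\to\int_{\partial E}\Phi(X,N(X))\,d\HH^n\qquad\text{for }\Phi\in C_c(\R^{n+1}\times S^n).
\end{equation}

\subsection{Convex functions and log-concave functions}
Every $f=e^{-\phi}\in\LC$ satisfies
\begin{equation}\label{eq coer}
\phi(x)\ge|x|/L-L\qquad\text{for some }L>0.
\end{equation}
For $f_l,f\in\LC$, we write $f_l\to f$ if the $\phi_l$ satisfy \eqref{eq coer} with a common $L$ and their epigraphs converge to that of $\phi$ in the above sense. Given the common bound, this is equivalent to locally uniform convergence of $f_l$ to $f$ off $\partial K_f$. A sequence with a common $L$, with $\max f_l=1$ and with $\inf_l\int f_l>0$ has a subsequence converging to an element of $\LC$. See \cite[Chapter 7]{RW}.

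By an inequality of Fradelizi \cite{Fr}, the centroid $x_0$ of $f\in\LC$ satisfies
\begin{equation}\label{eq frad}
\phi(x_0)\le\min\phi+n.
\end{equation}

Let $\tau_f=f\,dx+f\,\HH^{n-1}|_{\partial K_f}$. Let $\nn_f$ be equal to $\nabla\phi$ on $\Int K_f$ and to $\nn_{K_f}$ on $\partial K_f$. The function $f$ has bounded variation, with distributional derivative $Df=-\nn_f\tau_f$; see \cite{R1,R2}.

\section{Weighted integrals over the boundary of an epigraph}

Let $f=e^{-\phi}\in\LC$ and let $E=\{(x,z):z\ge\phi(x)\}$. Denote by $\mu_\ep(f)$ and $\nu_\ep(f)$ the measures defined like $\Ce(f;\cdot)$ and $\Cs(f;\cdot)$, with $w_\ep$ in place of $w$. The boundary of $E$ consists of the graph over $\Int K_f$, where $N$ is proportional to $(\nabla\phi,-1)$, and a vertical part, where $N=(\nn_{K_f},0)$. Hence, as in \cite{U,FR},
\begin{equation}\label{eq epi}
\int_{\partial E}\zeta(N)\,w_\ep(x)e^{-z}\,d\HH^n=\int_\rn\zeta(y,-1)\,d\mu_\ep(f)+\int_\sn\zeta(v,0)\,d\nu_\ep(f)
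\end{equation}
for Borel functions $\zeta$ on $\rn\times(-\infty,0]$ that are positively $1$-homogeneous, whenever either side is defined.

\begin{lemma}\label{lem cont}
{\rm(a)} Let $\gamma>0$. Then $e^{-\gamma z}$ is integrable over $\partial E$. So is $w(x)e^{-\gamma z}$ if $q>1$ or $o\notin\partial K_f$.

{\rm(b)} Let $f_l\to f$ and $\ep_l\to\ep$, and suppose that $\ep>0$, or $q>1$, or $o\in\Int K_f$. If $\zeta$ is continuous, then the integral \eqref{eq epi} for $(f_l,\ep_l)$ converges to that for $(f,\ep)$.
\end{lemma}

\begin{proof}
Apply \eqref{eq area} to the cylinders $B(r)\times[j,j+1]$. By \eqref{eq coer}, the choice $r=C(1+|j|)$ and summation over $j$ give
\begin{equation}\label{eq tail}
\int_{\partial E\cap\{z\ge Z\}}(1+|x|)^{|s|}e^{-\gamma z}\,d\HH^n\le Ce^{-\gamma Z/2}.
\end{equation}
For $r\le1$ the cylinder has surface area at most $Cr^{n-1}$. Summation over $j$ and over dyadic $r\le\eta\le1$ shows that, for $q>1$,
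\begin{equation}\label{eq axis}
\int_{\partial E\cap\{|x|\le\eta\}}w(x)e^{-\gamma z}\,d\HH^n\le C\eta^{q-1}.
\end{equation}
These constants depend only on $n,q,\gamma,L$. If $o\in\Int K_f$, then $\phi$ is Lipschitz near $o$, and for small $\eta$ the left side of \eqref{eq axis} is at most $C\eta^q$, for any $q>0$. If $o\notin K_f$, it vanishes for small $\eta$. This proves (a).

In (b), these estimates hold uniformly for large $l$; if $o\in\Int K_f$, the $\phi_l$ are uniformly Lipschitz near $o$. When $s\ge0$ or $\ep>0$, the weights converge locally uniformly, and the claim follows from \eqref{eq weak} and \eqref{eq tail}. Otherwise $w_{\ep_l}\le w$, and we first use the estimates near the axis $\{x=o\}$ to cut off a neighborhood of it.
\end{proof}

In particular, the total variation measure $|Df|=|\nn_f|\tau_f$ has finite moments of all orders. It follows by approximation that
\begin{equation}\label{eq GG}
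\int_\rn f\Div Y\,dx=\int\langle Y,\nn_f\rangle\,d\tau_f
\end{equation}
for every locally Lipschitz vector field $Y$ such that $Y$ and its derivative grow at most polynomially.

\section{The variational formula}

Let $f$ and $g$ be as in Theorem \ref{thm var}. Let $E$ and $G$ be the epigraphs of $\phi$ and $\psi$, and put
\[
E_t=E+tG,\qquad W(x,z)=w(x)e^{-z},\qquad H(X)=h_G(N(X)).
\]
Then $\Vq(f\oplus t\cdot g)=\int_{E_t}W$. Since $h_G(y,-1)=\psi^*(y)$ and $h_G(v,0)=h_{K_g}(v)$, the right side of \eqref{eq var} is $\int_{\partial E}HW\,d\HH^n$. Our hypotheses ensure that the axis $\{x=o\}$ meets $\partial E$ in an $\HH^n$-null set.

\begin{lemma}\label{lem ray}
Fix a pole $p\in\Int E$. For small $t>0$ we have $p\in E_t$, and $\Lambda_t(X)=\sup\{\lambda>0:X_\lambda\in E_t\}$ satisfies, at every regular $X\in\partial E$,
\[
1-Ct\le\Lambda_t(X)\le1+t\frac{H(X)}{\kappa_p(X)},\qquad\lim_{t\to0^+}\frac{\Lambda_t(X)-1}t=\frac{H(X)}{\kappa_p(X)}.
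\]
Here $C$ does not depend on $X$.
\end{lemma}

\begin{proof}
Let $B(p,r)\subset E$ and $\xi\in G$, and take $C>|\xi|/r$. By convexity, $p+(1-Ct)(E-p)\subset E+t\xi$. This gives $p\in E_t$ and the lower bound. The upper bound follows from $h_{E_t}=h_E+th_G$, evaluated at $N(X)$.

Now let $\xi\in G$ be arbitrary and let $\gamma<\langle\xi,N(X)\rangle/\kappa_p(X)$. The vector $\gamma(X-p)-\xi$ has negative inner product with the unique normal at $X$, so it points into $E$. Hence $X_{1+t\gamma}\in E+t\xi$ for small $t$, and the limit follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm var}]
Write $X_\lambda=(x_\lambda,z_\lambda)$ and $p=(x_p,z_0)$. We show that
\begin{equation}\label{eq two}
\frac1t\int_{E\setminus E_t}W\to\int_{\partial E}H_-W\,d\HH^n<\infty,\qquad\frac1t\int_{E_t\setminus E}W\to\int_{\partial E}H_+W\,d\HH^n.
\end{equation}
In polar coordinates, the two quotients are the integrals over $\partial E$ of
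\[
I_t=\frac{\kappa_p(X)}t\int_{\min\{\Lambda_t,1\}}^1W(X_\lambda)\lambda^n\,d\lambda,\qquad
J_t=\frac{\kappa_p(X)}t\int_1^{\max\{\Lambda_t,1\}}W(X_\lambda)\lambda^n\,d\lambda.
\]
By Lemma \ref{lem ray}, $I_t\to H_-W$ and $J_t\to H_+W$ almost everywhere.

\emph{Step 1: the first limit.} Multiplying $g$ by $a>0$ adds $\Vq(f)\log a$ to both sides of \eqref{eq var}. So if $g(o)>0$, we may assume $g(o)=1$. Then $E\subset E_t$ and $H\ge0$, and there is nothing to prove.

Otherwise $q>1$ or $o\notin\partial K_f$. We claim that, for a suitable pole, $|x_\lambda|\ge c|x|$ whenever $\frac12\le\lambda\le1$. If $o\in\Int K_f$, take $x_p=o$. If not, let $B(x_p,r)\subset K_f$. Then $B(x_\lambda,(1-\lambda)r)\subset K_f$, so $|x_\lambda|\ge(1-\lambda)r$ and
\[
|x|/2\le|x_\lambda|+(1-\lambda)|x_p|\le C|x_\lambda|.
\]
By the claim, \eqref{eq coer} and the bound $\Lambda_t\ge1-Ct$, we have $I_t\le C(1+w(x))e^{-z/2}$ for small $t$. Lemma \ref{lem cont}(a) and dominated convergence give the first limit.

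\emph{Step 2: control along rays.} Fatou's lemma gives the lower bound in the second limit. It remains to prove the upper bound, and we may assume $\int H_+W\,d\HH^n<\infty$. Fix $p_0=(x_0,z_0)$ and $r>0$ with $B(p_0,2r)\subset E$, taking $x_0=o$ if $o\in\Int K_f$. Consider all poles $p=(x_p,z_0)$ with $x_p\in B(x_0,r)$, and let $\mathbb E$ denote the average over $x_p$. Note that $\frac12\kappa_{p_0}\le\kappa_p\le2\kappa_{p_0}$. We claim that for small $t$, uniformly in $p$ and $X$,
\begin{equation}\label{eq ray}
\lambda^{n+|s|}e^{-z_\lambda}\le Ce^{-z}\qquad\text{if }1\le\lambda\le\Lambda_t(X).
\end{equation}
If $z\ge z_0+1$, this holds because $z_\lambda\ge z+\lambda-1$. The other $X$ form a compact set, and the corresponding points $X_2$ form a compact set disjoint from $E$. Now $H<\infty$ on a dense set of regular points. So each point outside $E$ has a neighborhood that is strictly separated from $E$ by a hyperplane whose normal $N$ has $h_G(N)<\infty$. Such a neighborhood misses $E_t$ for small $t$. By compactness, $\Lambda_t(X)\le2$ for these $X$ and small $t$, and \eqref{eq ray} follows.

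\emph{Step 3: the case $s\le0$.} For all $x$ and all $\lambda\ge1$ we have
\[
\mathbb E\,w(x_\lambda)\le Cw(x).
\]
Indeed, $x_\lambda=x+(\lambda-1)(x-x_p)$. If $|x|\ge|x_0|+r$, then $|x_\lambda|\ge|x|$. If $|x|\le|x_0|+r$ and $\lambda-1\le c|x|$ with $c$ small, then $|x_\lambda|\ge|x|/2$. In the remaining case, $x_\lambda$ is uniformly distributed in a ball of radius $\varrho=(\lambda-1)r\ge cr|x|$, and the mean of $w$ over such a ball is at most $C\varrho^s$. Together with \eqref{eq ray} and Lemma \ref{lem ray}, this gives
\[
\mathbb EJ_t\le Ce^{-z}\frac{\kappa_{p_0}}t\int_1^{1+2tH_+/\kappa_{p_0}}\mathbb E\,w(x_\lambda)\,d\lambda\le CH_+W.
\]
For almost every $X$, the convergence $J_t\to H_+W$ is bounded in $p$, so $\mathbb EJ_t\to H_+W$. Since $\int J_t\,d\HH^n$ does not depend on $p$, dominated convergence completes this case.

\emph{Step 4: the case $s>0$.} If $o\notin\partial K_f$, then for $p=p_0$ we have $|x_\lambda|\le C\lambda|x|$. So $J_t\le CH_+W$ by \eqref{eq ray}, and we are done.

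Otherwise $n\ge2$. For $y\ne o$, let $d(p,y)$ be the distance from $x_p$ to the line $\R y$. Computing the area of the triangle with vertices $o,x_p,x_\lambda$ in two ways gives
\[
|x_\lambda|\,d(p,x_\lambda)\le\lambda|x-x_p|\,|x|.
\]
Also $|x_\lambda|\le C\lambda|x|$ if $|x|\ge1$. Hence $|x_\lambda|\le C_\eta\lambda|x|$ whenever $d(p,x_\lambda)\ge\eta>0$. For fixed $y$, the proportion of poles with $d(p,y)<\eta$ is at most $C\eta$. By Tonelli's theorem,
\[
\frac{1-C\eta}t\int_{E_t\setminus E}W\le\mathbb E\,\frac1t\int_{E_t\setminus E}1_{\{d(p,y)\ge\eta\}}W(y,z)\,dy\,dz\le\mathbb E\int_{\partial E}\min\{J_t,C_\eta H_+W\}\,d\HH^n,
\]
with a larger $C_\eta$. Let $t\to0^+$ and then $\eta\to0^+$. This completes the proof of \eqref{eq two}.
\end{proof}

\section{The Minkowski problem}

In the first two subsections we assume $q\ne n$ and $0<\ep\le1$. In the first three, constants depend only on $n$ and $q$ unless stated otherwise. With $q_-=\min\{n,q\}$ and $q_+=\max\{n,q\}$, we have
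\begin{equation}\label{eq w}
q_-w_\ep\le\Div(xw_\ep)\le q_+w_\ep,\qquad|x||\nabla w_\ep|\le|s|w_\ep.
\end{equation}
For $F\in\LC$, let $V=V_\ep(F)=\int Fw_\ep$ and let $\pi$ be the probability measure $V^{-1}Fw_\ep\,dx$. By \eqref{eq GG}, the normalized barycenter of the weighted measures of $F$ is
\[
\beta_\ep(F):=\frac1V\int\nn_F\,w_\ep\,d\tau_F=\frac1V\int F\,\nabla w_\ep\,dx.
\]
Given $r>0$, let $w'$ be the continuous function that equals $w_\ep$ outside $B(r)$ and is constant on $B(r)$. Put $w''=|w_\ep-w'|$. Then $w''$ is Lipschitz, radially non-increasing and supported in $B(r)$. For every $a\in\rn$,
\begin{equation}\label{eq split}
\sgn(s)\,V\langle\beta_\ep(F),a\rangle=|s|\int_{|x|>r}Fw_\ep\frac{\langle x,a\rangle}{|x|^2+\ep^2}\,dx-\int F\langle a,\nabla w''\rangle\,dx.
\end{equation}

\subsection{Two estimates}
The first lemma prevents a function from collapsing onto a hyperplane.

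\begin{lemma}\label{lem thick}
Let $F=e^{-\varphi}\in\LC$ with $\max F=1$. Suppose that
\[
\int\varphi\,d\pi\le A,\qquad\frac1V\int w_\ep\,d|DF|\le T.
\]
Then there is $c=c(n,q,A)>0$ such that $\int F\ge cT^{-n}$ and $\pi(|\langle x,u\rangle|>c/T)\ge c$ for all $u\in\sn$.
\end{lemma}

\begin{proof}
Let $\rho=2q_-/T$, $\chi(x)=\min\{|x|/\rho,1\}$ and $\Gamma=\chi Fw_\ep/V$. The field $Y=(1-\chi)w_\ep x$ satisfies
\[
|Y|\le\rho w_\ep/4,\qquad\Div Y\ge\big(q_--(q_-+1)\chi\big)w_\ep.
\]
So \eqref{eq GG} gives $q_--(q_-+1)\int\Gamma\le q_-/2$, that is, $\int\Gamma\ge c_1:=q_-/(2q_-+2)$. By \eqref{eq w}, $|\nabla(\chi w_\ep)|\le(1+|s|)w_\ep/\rho$, and therefore $|D\Gamma|(\rn)\le CT$.

Let $S=\{\varphi\le2A/c_1\}$. Since $\varphi\ge0$, Markov's inequality gives $\int_S\Gamma\ge c_1/2$. By the H\"older and Sobolev inequalities,
\[
c_1/2\le|S|^{1/n}\|\Gamma\|_{n/(n-1)}\le C|S|^{1/n}T.
\]
Hence $\int F\ge e^{-2A/c_1}|S|\ge cT^{-n}$.

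On almost every line parallel to $u$, the function $\Gamma$ is essentially bounded by its variation along that line. So its integral over $\{|\langle x,u\rangle|\le\theta\}$ is at most $C\theta T$. This is less than $c_1/2$ if $\theta=c/T$ with $c$ small. The second claim follows because $\Gamma\,dx\le\pi$.
\end{proof}

The second lemma locates the barycenter of a distant translate. The estimate is uniform over arbitrarily thin functions, even though the singularity of the weight may dominate $V$.

\begin{lemma}\label{lem far}
For each $A>0$ there are $R\ge n+1$ and $c_2\in(0,1]$, depending only on $n,q,A$, with the following property. If $f=e^{-\phi}\in\LC$ has maximum $1$ and centroid $o$, and $\phi(x)\ge|x|-A$, then
\[
\sgn(s)\,\langle\beta_\ep(f(\cdot-a)),a\rangle\ge c_2\qquad\text{whenever }|a|=R.
\]
\end{lemma}

\begin{proof}
Let $F=f(\cdot-a)=e^{-\varphi}$ and use \eqref{eq split} with $r=R/2$, where $R\ge2(A+2n+1)$. On $B(R/2)$, convexity and \eqref{eq frad} give
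\[
\langle x-a,\nabla\varphi(x)\rangle\ge\varphi(x)-\varphi(a)\ge R/2-A-n\ge n+1.
\]
On $\partial K_F$ we have $\langle x-a,\nn_F\rangle\ge0$. Since $\Div(xw'')\le nw''$, it follows from \eqref{eq GG} that
\begin{equation}\label{eq inner}
-\int F\langle a,\nabla w''\rangle=\int F\Div\big((x-a)w''\big)-\int F\Div(xw'')\ge\int Fw''.
\end{equation}

Next, $f(x)f(o)\le f(x/2)^2$ and \eqref{eq frad} give $f(x)\le e^{n+A-|x|/2}f(x/2)$. Hence
\begin{equation}\label{eq mom}
\int e^{|x|/2}f\,dx\le2^ne^{n+A}\int f.
\end{equation}
The quotient $\langle x,a\rangle/(|x|^2+\ep^2)$ is at least $3/8$ on $B(a,R/4)$ and at least $-2$ outside $B(R/2)$. Also $w_\ep\ge cR^s$ on $B(a,R/4)$, and $w'(x)\le CR^s(1+|x-a|)^{|s|}$ everywhere. So the first term on the right of \eqref{eq split} is at least
\[
|s|R^s\Big(c\int_{B(R/4)}f-C\int_{\rn\setminus B(R/4)}(1+|x|)^{|s|}f\Big).
\]
By \eqref{eq mom}, this is at least $c|s|R^s\int f$ once $R$ is large in terms of $n,q,A$. By \eqref{eq mom} again,
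\[
V\le\int Fw'+\int Fw''\le CR^s\int f+\int Fw''.
\]
These two bounds and \eqref{eq inner} prove the lemma.
\end{proof}

\subsection{Finitely supported data}

\begin{prop}\label{prop disc}
There are $c_0,C_0>0$ with the following property. Let $\mu$ and $\nu$ be finitely supported, with $\mu(\rn)=1$, $|b|<c_0$, and
\begin{equation}\label{eq span}
\int\langle y,u\rangle_+\,d(\mu+\nu)\ge1\qquad\text{for all }u\in\sn.
\end{equation}
Then for each $\ep\in(0,1]$ there is $F=e^{-\varphi}\in\LC$ such that
\[
\mu_\ep(F)=V\mu,\quad\nu_\ep(F)=V\nu,\quad\max F=1,\quad\varphi(x)\ge|x|-C_0,\quad\int\varphi\,d\pi\le C_0.
\]
\end{prop}

\begin{proof}
Put $A=q_++3$. Let $R$ and $c_2$ be given by Lemma \ref{lem far} for the constant $A+n$, and set $c_0=c_2/R$. Then $R|b|<c_2\le1$.

\emph{Step 1: shape and position.} Write $\mu=\sum_{i\in I}\alpha_i\delta_{y_i}$ and $\nu=\sum_{j\in J}\alpha_j\delta_{y_j}$. Here $I$ and $J$ are disjoint, all $\alpha_k$ are positive, and the points within each sum are distinct. For $h\in\R^{I\cup J}$, let
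\[
P_h=\{x:\langle x,y_j\rangle\le h_j\text{ for all }j\in J\},\qquad\phi_h(x)=\max_{i\in I}\big(\langle x,y_i\rangle-h_i\big)\quad(x\in P_h).
\]
Let $\phi_h=\infty$ outside $P_h$, and $f_h=e^{-\phi_h}$. By \eqref{eq span},
\begin{equation}\label{eq crude}
|x|\le\sum_k\alpha_k\langle x,y_k\rangle_+\le\phi_h(x)_++\sum_k\alpha_k|h_k|.
\end{equation}
So $h\mapsto f_h$ is a continuous map from the open set $\Omega=\{h:\Int P_h\ne\emptyset\}$ into $\LC$.

Let $\mathcal T\subset\R^{I\cup J}$ be the subspace of vectors $(\langle a,y_k\rangle+\gamma1_I(k))_k$ with $a\in\rn$ and $\gamma\in\R$. Let $\Pi$ be the orthogonal projection onto $\mathcal T^\perp$. Adding such a vector to $h$ replaces $f_h$ by $e^\gamma f_h(\cdot-a)$. Thus for $h\in\Omega$ there is a unique $\hat h\in h+\mathcal T$ such that $f_{\hat h}$ has maximum $1$ and centroid $o$, and $\hat h$ depends continuously on $h$. By \eqref{eq frad}, $\hat h_i\ge-n$ for $i\in I$ and $\hat h_j\ge0$ for $j\in J$. For $x\in P_{\hat h}$ we therefore have $\langle x,y_i\rangle_+\le\phi_{\hat h}(x)+\hat h_i+n$ and $\langle x,y_j\rangle_+\le\hat h_j$. Summing, we get
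\begin{equation}\label{eq lower}
\phi_{\hat h}(x)\ge|x|-n-\langle\alpha,\hat h\rangle,\qquad\langle\alpha,\hat h\rangle\ge-n.
\end{equation}

For $(h,a)\in\Omega\times\rn$, let $F=e^{-\varphi}=f_{\hat h}(\cdot-a)$. Define $\sigma=\sigma(h,a)\in\R^{I\cup J}$ by
\[
\mu_\ep(F)=V\sum_{i\in I}\sigma_i\delta_{y_i},\qquad\nu_\ep(F)=V\sum_{j\in J}\sigma_j\delta_{y_j}.
\]
By Lemma \ref{lem cont}(b), $\sigma$ is continuous. We have $\sum_{i\in I}\sigma_i=1$ and $\sum_k\sigma_ky_k=\beta_\ep(F)=:\beta$. Hence $\alpha-\sigma\in\mathcal T^\perp$ if and only if $\beta=b$. Our aim is to solve $\sigma=\alpha$.

\emph{Step 2: the homotopy.} Let $h^0_k=|y_k|/M$. Then $h^0\in\Omega$ and $\langle\alpha,h^0\rangle=1$. For $0\le t\le1$, define $\Psi_t:(\Omega\cap\mathcal T^\perp)\times B(R)\to\mathcal T^\perp\times\rn$ by
\[
\Psi_t(h,a)=\Big((1-t)(h-\Pi h^0)+t\,\Pi(\alpha-\sigma),\ \sgn(s)(\beta-b)\Big).
\]
Suppose $\Psi_t(h,a)=0$. Then $\beta=b$ and $\alpha-\sigma\in\mathcal T^\perp$, so the first component gives
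\begin{equation}\label{eq sign}
\langle\alpha-\sigma,\hat h-h^0\rangle=\langle\alpha-\sigma,h-\Pi h^0\rangle\le0.
\end{equation}
Where $\nabla\varphi=y_i$, we have $\hat h_i=\langle x-a,y_i\rangle-\varphi(x)$. On the facet of $K_F$ with normal $y_j$, we have $\hat h_j=\langle x-a,y_j\rangle$. By \eqref{eq GG} and \eqref{eq w},
\[
\langle\sigma,\hat h\rangle=\frac1V\int F\Div(xw_\ep)\,dx-\langle a,b\rangle-\int\varphi\,d\pi\le q_++1-\int\varphi\,d\pi.
\]
Moreover $\langle\sigma,h^0\rangle=(MV)^{-1}\int w_\ep\,d|DF|$. So \eqref{eq sign} yields
\begin{equation}\label{eq apriori}
\langle\alpha,\hat h\rangle+\frac1{MV}\int w_\ep\,d|DF|+\int\varphi\,d\pi\le q_++2.
\end{equation}
By \eqref{eq lower}, the second and third terms are each at most $q_++n+2$. Lemma \ref{lem thick} now gives $\int f_{\hat h}\ge c_3M^{-n}$ for some $c_3>0$.

\emph{Step 3: the degree.} Choose $\delta>0$ smaller than both $c_3M^{-n}$ and $\int f_{\widehat{h^0}}$, and let
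\[
\mathcal O=\Big\{h\in\Omega\cap\mathcal T^\perp:\ \langle\alpha,\hat h\rangle<A,\ \int f_{\hat h}>\delta\Big\}.
\]
This set is open in $\mathcal T^\perp$. It is bounded, because $h=\Pi\hat h$, $\hat h_k\ge-n$ and $\alpha_k>0$. Its closure lies in $\Omega$. Indeed, if vectors $\hat h$ with $h\in\mathcal O$ converged to a vector outside $\Omega$, then $f_{\hat h}$ would tend to $0$ almost everywhere, and $\int f_{\hat h}\to0$ by \eqref{eq lower}.

We check that $\Pi h^0\in\mathcal O$. Since $\phi_{h^0}(o)\le0$, we have $\max f_{h^0}\ge1$. By \eqref{eq frad} and \eqref{eq crude}, the centroid $x_0$ of $f_{h^0}$ satisfies $|x_0|\le n+1\le R$. Hence
\[
\langle\alpha,\widehat{h^0}\rangle=1-\langle x_0,b\rangle-\log\max f_{h^0}\le2<A.
\]

By Step 2, $\Psi_t$ has no zero with $h\in\partial\mathcal O$. For $h\in\overline{\mathcal O}$ and $|a|=R$, Lemma \ref{lem far} and \eqref{eq lower} give
\begin{equation}\label{eq out}
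\langle\sgn(s)(\beta-b),a\rangle\ge c_2-R|b|>0.
\end{equation}
So no $\Psi_t$ vanishes on the boundary of $\mathcal O\times\Int B(R)$. By \eqref{eq out}, neither does the linear homotopy from $\Psi_0$ to the map $(h,a)\mapsto(h-\Pi h^0,a)$. That map has Brouwer degree $1$, so $\Psi_1$ has a zero. There $\beta=b$ and $\alpha-\sigma=\Pi(\alpha-\sigma)=0$. The required bounds on $F$ follow from \eqref{eq lower}, \eqref{eq apriori} and $|a|\le R$.
\end{proof}

\subsection{Existence of a solution}

\begin{proof}[Proof of Theorem \ref{thm pair}]
For $q=n$ we take $c=0$. By \cite{FR}, every admissible pair with $b=o$ is realized by some $f\in\LC$, and we translate $f$ so that $o\in\Int K_f$.

Let $q\ne n$. Multiplying $f$ by a constant multiplies both measures by that constant. Replacing $f$ by $\lambda^qf(\lambda\,\cdot)$ pushes $\mu$ forward under $y\mapsto\lambda y$ and multiplies $\nu$ by $\lambda$. Each operation multiplies $b$, $m$ and $M$ by a common factor. So we may assume $\mu(\rn)=1$ and $m=4$. Take $c$ with $4c<\min\{c_0,1\}$. Since $m\le M$, in both parts of the theorem we have $|b|<\min\{c_0,1\}$. In particular $\int\langle y,u\rangle_+\,d(\mu+\nu)\ge3/2$ for all $u\in\sn$.

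\emph{Step 1: passage to the limit.} Choose finitely supported probability measures $\mu^l\to\mu$, weakly and with convergent first moments. Choose finitely supported $\nu^l\to\nu$ weakly. Their data satisfy $b_l\to b$ and $M_l\to M$, and \eqref{eq span} holds for large $l$. Let $F_l=e^{-\varphi_l}$ be given by Proposition \ref{prop disc} with $\ep_l=1/l$, and let $V_l$ and $\pi_l$ be the associated quantities. Then $\beta_{\ep_l}(F_l)=b_l$, and Lemma \ref{lem thick} applies to $F_l$ with $A=C_0$ and $T=2M$ for large $l$.

So a subsequence converges to some $F\in\LC$. By dominated convergence, $V_l\to V=\Vq(F)$, and $\pi_l\to\pi=V^{-1}Fw\,dx$ in total variation. If $q>1$ or $o\in\Int K_F$, then Lemma \ref{lem cont}(b) shows that $f=F/V$ satisfies
\[
\int\zeta(y,-1)\,d\Ce(f;y)+\int\zeta(v,0)\,d\Cs(f;v)=\int\zeta(y,-1)\,d\mu(y)+\int\zeta(v,0)\,d\nu(v)
\]
for all continuous $1$-homogeneous $\zeta$. These integrals determine the pair of measures, so $f$ solves \eqref{eq MP}. This proves (ii).

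\emph{Step 2: the position of the origin.} Suppose $o\notin\Int K_F$. We show that $|b|\ge c_4/M$ for some $c_4>0$. Part (i) then follows by requiring $16c<c_4$.

The closed convex cone $\mathcal C$ generated by $K_F$ has interior points and is not $\rn$. Its interior meets the dual cone $\mathcal C^*=\{u:\langle x,u\rangle\ge0\text{ on }\mathcal C\}$. Otherwise some $v\ne o$ would be nonnegative on $\mathcal C$ and nonpositive on $\mathcal C^*$, which gives $v\in\mathcal C^*$ and $|v|^2\le0$. So there are $u\in\sn$ and $\varrho>0$ such that
\[
\varrho u\in\Int K_F,\qquad\langle x,u\rangle\ge0\quad\text{on }K_F.
\]

For small $r$ and large $l$, we have $\varphi_l\le L$ on $B(\varrho u,r)$, where $L$ depends on $F$ but not on $r$ or $l$. By convexity, on $B(r)$ we get $\langle u,\nabla\varphi_l\rangle\le L/\varrho$ in $\Int K_{F_l}$ and $\langle u,\nn_{F_l}\rangle\le0$ on $\partial K_{F_l}$. Let $w''_l$ be the function $w''$ for the parameters $\ep_l$ and $r$. By \eqref{eq GG},
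\[
\int F_l\langle u,\nabla w_l''\rangle\,dx=\int w_l''\langle u,\nn_{F_l}\rangle\,d\tau_{F_l}\le\frac L\varrho\int w_l''\,dx,\qquad\limsup_{l\to\infty}\int w''_l\,dx\le Cr^q.
\]
Insert this in \eqref{eq split} with $a=u$. Letting $l\to\infty$ and then $r\to0^+$, we obtain
\begin{equation}\label{eq b}
|b|\ge|s|\int\frac{\langle x,u\rangle}{|x|^2}\,d\pi.
\end{equation}
Lemma \ref{lem thick} gives $\pi(\langle x,u\rangle>c_5/M)\ge c_5$ for some $c_5>0$. Proposition \ref{prop disc} gives $\int|x|\,d\pi\le2C_0$. So the set where $\langle x,u\rangle>c_5/M$ and $|x|\le4C_0/c_5$ has $\pi$-measure at least $c_5/2$. The integrand in \eqref{eq b} is nonnegative on $K_F$, and hence $|b|\ge c_4/M$.
\end{proof}

\subsection{Necessary conditions}

\begin{proof}[Proof of Theorem \ref{thm nec}]
We have $\mu(\rn)=\Vq(f)>0$, and $M<\infty$ by Lemma \ref{lem cont}(a) and \eqref{eq epi}. If $m=0$, then some directional derivative of $f$ vanishes on $\rn\setminus\{o\}$ in the sense of distributions. This is impossible for $f\in\LC$. So the pair is admissible.

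Let $q>1$, so that $|x|^{s-1}$ is locally integrable. Apply \eqref{eq GG} to the fields $w_\ep u$, for $u\in\sn$, and to the field $(|x|^2+\ep^2)^{(s-1)/2}x$. Letting $\ep\to0^+$, we get
\[
|b|=\Big|\int f\,\nabla w\,dx\Big|\le|s|\int f|x|^{s-1}dx,\qquad(q-1)\int f|x|^{s-1}dx\le M.
\]
The second of these is Hardy's inequality. Together they give the first bound in \eqref{eq nec}.

Let $s>0$ and $u\in\sn$. Write $x=x'+tu$ with $x'\perp u$, and put
\[
Y(x)=u\int_0^t(|x'|^2+\theta^2+\ep^2)^{(s-1)/2}\,d\theta.
\]
Then $\Div Y=(|x|^2+\ep^2)^{(s-1)/2}$ and $|Y|\le\max\{1,1/s\}\,w_\ep$. By \eqref{eq GG}, as $\ep\to0^+$,
\[
s\int f|x|^{s-1}dx\le\max\{s,1\}\int|\langle y,u\rangle|\,d(\mu+\nu).
\]
This gives the second bound.

Finally, let $q>0$ and $n\ge2$. Let $y_0,\dots,y_n$ be the vertices of a simplex with $o$ in its interior. Let $\mu=\sum\alpha_i\delta_{y_i}$ with $\alpha_i>0$ and $\sum\alpha_i=1$, and suppose that $f=e^{-\phi}\in\LC$ solves \eqref{eq MP} with $\nu=0$. Then $\nabla\phi$ takes only the values $y_i$, almost everywhere in $K_f$. It follows that $\phi=\max_i(\langle x,y_i\rangle-\phi^*(y_i))$ on $K_f$. In particular $f>0$ on $\partial K_f$, so $\nu=0$ forces $K_f=\rn$. Since the $y_i$ are affinely independent, $f$ is a multiple of $f_0(\cdot-a)$ for some $a\in\rn$, where $f_0(x)=\exp(-\max_i\langle x,y_i\rangle)$. With $\mathcal C_i$ the cone on which the maximum is attained at $i$, we have
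\[
\alpha_i=\frac{\int_{\mathcal C_i}f_0(x)|x+a|^s\,dx}{\int_\rn f_0(x)|x+a|^s\,dx}.
\]
The numerator and the denominator are positive continuous functions of $a$. Divided by $|a|^s$, they tend to $\int_{\mathcal C_i}f_0$ and $\int f_0$ as $|a|\to\infty$. So $\alpha_i$ is bounded below by a positive constant depending only on $q$ and the simplex. If $\alpha_0$ is smaller than this constant, there is no solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm euc}]
Assume (a) and let $b_0=\int y\,d\mu$. Let $\nu$ be the sum of $\HH^{n-1}|_\sn$ and, if $b_0\ne o$, a point mass of size $|b_0|$ at $-b_0/|b_0|$. Then $(\mu,\nu)$ is admissible and $b=o$, so Theorem \ref{thm pair}(i) gives (b). Clearly (b) implies (c). By Lemma \ref{lem cont}(a) and \eqref{eq epi}, (b) implies (a), and so does (c) if $q>1$.

It remains to give examples for $q\le1$. If $n\ge2$, write $x=(x',x_n)$. Let $\phi(x)=|x'|^2/x_n$ for $0<x_n\le1$, let $\phi(o)=0$, and let $\phi=\infty$ elsewhere. Then $f=e^{-\phi}\in\LC$. On the set where $|x'|^2\le x_n\le2|x'|^2$ and $0<|x'|\le\frac12$, we have $f\ge e^{-1}$, $|\nabla\phi|\ge1/(4|x'|^2)$ and $|x|\le2|x'|$. Hence
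\[
\int_\rn|y|\,d\Ce(f;y)\ge c\int_{\{x'\in\R^{n-1}:\,|x'|\le1/2\}}|x'|^{q-n}\,dx'=\infty.
\]
If $n=1$ and $q<1$, take $\phi(x)=-x^{1-q}$ on $[0,1]$ and $\phi=\infty$ elsewhere. The first moment is then at least $(1-q)\int_0^1x^{-1}dx=\infty$.
\end{proof}

\end{document}
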